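\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Flat}{\operatorname{Flat}(\Sigma)}
\newcommand{\MF}{\mathcal{MF}(\Sigma)}
\DeclareMathOperator{\Area}{Area}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title{A Length--Area Proof of Volume Rigidity for Flat Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi proved in \cite{Shi} that a unit-area half-translation metric on a surface of finite type cannot be replaced by another one without shortening some simple closed curve. We give a one-page proof, based on the length--area method and the Hubbard--Masur theorem. The proof allows the second metric to be an arbitrary conformal metric, and it answers a question of Shi about the topology of Thurston's asymmetric metric on the space of flat metrics.
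\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Sigma$ be an oriented surface of finite type with $\chi(\Sigma)<0$, and write $\mc S$ for its essential nonperipheral simple closed curves, taken up to homotopy. A metric $g$ on $\Sigma$ gives each $\gamma\in\mc S$ a length $\ell_g(\gamma)$, the infimum of the lengths of its representatives. Two metrics can then be compared by
\[
K(g_1,g_2)=\log\sup_{\gamma\in\mc S}\frac{\ell_{g_2}(\gamma)}{\ell_{g_1}(\gamma)}.
\]
For hyperbolic metrics this is Thurston's asymmetric metric on Teichm\"uller space \cite{Thu}.

Positivity of $K$ is a \emph{volume rigidity} property: between metrics of equal area, an inequality of marked length spectra forces an isometry. With all closed curves in place of $\mc S$, Croke--Dairbekov \cite{CD} established this property in negative curvature. Cossarini--Sabourau \cite{CS} have recently studied the comparison of areas for surfaces with Anosov geodesic flow.

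We are concerned with \emph{flat metrics}, by which we mean the singular Euclidean metrics defined by quadratic differentials. Those of area one, modulo isometries isotopic to the identity, form a space $\Flat$. By a theorem of Duchin--Leininger--Rafi \cite[Theorem 1]{DLR}, the lengths of the curves in $\mc S$ separate the points of $\Flat$. Shi strengthened this as follows, and concluded that $K$ is an asymmetric metric on $\Flat$.

\begin{thm}[{Shi \cite[Theorem 1.1]{Shi}}]\label{t:main}
If $q_1,q_2\in\Flat$ satisfy $\ell_{q_2}(\gamma)\ge\ell_{q_1}(\gamma)$ for all $\gamma\in\mc S$, then $q_1=q_2$.
\end{thm}

The purpose of this paper is to give a short proof of Theorem \ref{t:main}, for closed and punctured surfaces alike. We do not use the rigidity theorem of \cite{DLR}, so we obtain a new proof of that theorem as well.

The argument needs only the horizontal and vertical foliations of $q_1$, and only the conformal structure and area of $q_2$. It therefore gives the following more general statement. Here $h(q)$ is the horizontal foliation of $q$, so that $h(-q)$ is the vertical one, and $i$ is the intersection number.

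\begin{thm}\label{t:conformal}
Let $q$ be a nonzero quadratic differential on $\Sigma$. Let $X$ be any complex structure of finite analytic type on $\Sigma$, and let $\rho$ be a conformal metric of finite area on $X$ such that
\begin{equation}\label{e:hyp}
\ell_\rho(\gamma)\ge i(h(q),\gamma)\quad\text{and}\quad \ell_\rho(\gamma)\ge i(h(-q),\gamma)\qquad\text{for all }\gamma\in\mc S.
\end{equation}
Then $\Area(\rho)\ge\Area(q)$. If equality holds, then $\rho=\abs{\psi}^{1/2}$ almost everywhere for a quadratic differential $\psi$ on $X$ that is isotopic to $q$.
\end{thm}

This is an analogue of Besicovitch's inequality \cite{Bes}, which bounds the area of a Riemannian square from below by the product of the distances between opposite sides.

The proof is also stable under small errors in the hypothesis. Shi showed that $q_n\to q$ in $\Flat$ is equivalent to $K(q_n,q)\to0$ and implies $K(q,q_n)\to0$, and asked whether the last implication can be reversed \cite[\S 5]{Shi}. We show that it can.

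\begin{thm}\label{t:topology}
If $q,q_n\in\Flat$ and $K(q,q_n)\to0$, then $q_n\to q$.
\end{thm}

\subsection{Main ideas and structure}

The proof in \cite{Shi} builds on \cite{DLR} and proceeds through cylinder curves. Liouville currents show that these curves have equal lengths in the two metrics. A study of Dehn twists in the universal cover, together with the density of periodic trajectories \cite{BGKT}, shows that the cylinder curves of $q_2$ are cylinder curves of $q_1$. The density of cylinder directions \cite{Mas} and the unique ergodicity of almost every direction \cite{KMS} then place the two metrics in one $\mathrm{SL}_2\R$-orbit, where they can be compared directly.

We need none of these steps. Instead we move the problem to the Riemann surface $X$ of the longer metric $\rho=\abs{q_2}^{1/2}$. By the Hubbard--Masur theorem, there are quadratic differentials $\psi_\pm$ on $X$ with horizontal foliations $h(\pm q_1)$. We test the length inequality on the vertical and on the horizontal foliation of $\psi_\pm$, and add the results. The sum says that
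\[
\int_X\bigl(\rho-\abs{\psi_\pm}^{1/2}\bigr)^2\le\Area(q_2)-\Area(q_1)=0.
\]
Thus both foliations of $q_1$ are straight in $q_2$. Their intersection number shows that they are perpendicular there, and a quadratic differential is determined by its two foliations.

The ingredients are classical. The length--area estimate and the completion of the square come from the theory of extremal length \cite[Chapter 4]{Ahl}, and we pass from curves to foliations by continuity as Kerckhoff does in \cite{Ker}. Testing a foliation against the vertical foliation of its Hubbard--Masur differential is how one sees that Minsky's inequality \cite{Min} between intersection number and extremal length is sharp; see \cite[\S 5]{GM}. The closest earlier use of these ideas is in \cite[\S 6 and Appendix A]{Shi}, where extremal length is used to compare two flat metrics that are assumed to be conformally equivalent. What we add is that the two tests together make that assumption unnecessary.

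The paper is organized in three further sections.
\begin{itemize}
\item Section \ref{s:prelim} states the background results that we use.
\item Section \ref{s:proof} contains the proofs of Theorems \ref{t:main} and \ref{t:conformal}.
\item Section \ref{s:topology} deduces Theorem \ref{t:topology} from the same estimate.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

Write $\Sigma=\widehat\Sigma\setminus\mc E$, where $\widehat\Sigma$ is closed of genus $g$ and $\mc E$ is a set of $m\ge0$ points. The thrice-punctured sphere carries no flat metric, so we assume $3g-3+m>0$. Complex structures on $\Sigma$ are always of finite analytic type, meaning that they extend to $\widehat\Sigma$.

\subsection{Conformal metrics and quadratic differentials}

Let $X$ be a complex structure on $\Sigma$. A \emph{conformal metric} on $X$ has the form $\rho(z)\abs{dz}$ in each holomorphic coordinate $z=x+\ii y$, with $\rho(z)\ge0$ a Borel function. For two conformal metrics, the integral
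\[
\int_X\rho\rho'=\int_X\rho(z)\rho'(z)\,dx\,dy
\]
does not depend on the coordinates. We put $\Area(\rho)=\int_X\rho^2$. For $\gamma\in\mc S$, we let $\ell_\rho(\gamma)$ be the infimum of $\int\rho(z)\abs{dz}$ over the piecewise smooth representatives of $\gamma$ in $\Sigma$.

Let $Q(X)$ be the vector space of holomorphic quadratic differentials on $X$ with at most simple poles at $\mc E$. Each $q\in Q(X)$ defines a conformal metric $\abs{q}^{1/2}$, whose lengths and area we write as $\ell_q$ and $\Area(q)$. The number $\ell_q(\gamma)$ is also the length of a geodesic representative of $\gamma$, which may pass through $\mc E$ \cite[\S 2.4]{DLR}. The space $Q(X)$ is finite-dimensional, and $\Area(q)=\int_X\abs q$ is a norm on it. Away from its zeros, $q$ has \emph{natural coordinates} $w$ in which $q=dw^2$.

Two quadratic differentials, possibly on different complex structures, are \emph{isotopic} if one is the pullback of the other by a biholomorphism isotopic to the identity of $\Sigma$. The isotopy classes of nonzero differentials form a manifold $Q(\Sigma)$. The space $\Flat$ is the quotient of its unit-area locus by $q\sim e^{\ii\theta}q$.

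\subsection{Measured foliations}

Let $\MF$ be Thurston's space of equivalence classes of measured foliations, including the zero foliation. The weighted curves $t\gamma$, with $t>0$ and $\gamma\in\mc S$, form a dense subset of $\MF$. The geometric intersection number extends to a continuous symmetric function
\[
i\colon\MF\times\MF\to[0,\infty),
\]
which is homogeneous in each variable and vanishes on the diagonal. For $\gamma\in\mc S$, the number $i(\mc F,\gamma)$ is the infimum of the transverse measures of the representatives of $\gamma$. See \cite{FLP,Bon}, and \cite[\S 2.2]{DLR} and \cite[\S 2]{KPT} for accounts that include punctures.

In natural coordinates $w=x+\ii y$ for $q$, the \emph{horizontal foliation} $h(q)$ is given by $\abs{dy}$ and the \emph{vertical foliation} $h(-q)$ by $\abs{dx}$. Since both are bounded by $\abs{dw}$,
\begin{equation}\label{e:height}
i(h(\pm q),\gamma)\le\ell_q(\gamma)\qquad\text{for all }\gamma\in\mc S.
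\end{equation}
We also use the standard identity
\begin{equation}\label{e:area}
i(h(q),h(-q))=\Area(q)
\end{equation}
and its version for oblique directions,
\begin{equation}\label{e:angle}
i\bigl(h(q),h(e^{2\ii\theta}q)\bigr)=\Area(q)\sin\theta,\qquad 0\le\theta<\pi.
\end{equation}
For $\theta>0$, formula \eqref{e:angle} is \eqref{e:area} applied to the differential with natural coordinates $(x\sin\theta+y\cos\theta)+\ii y$. For $\theta=0$ both sides vanish.

\subsection{Two classical theorems}

The first theorem realizes a measured foliation on a prescribed Riemann surface. See also \cite{Ker}, and \cite[Chapter 11]{Gar} for punctured surfaces. The description of the cylinder is \cite[Theorem 21.1]{Str}.

\begin{thm}[Hubbard--Masur \cite{HM}]\label{t:HM}
For every complex structure $X$, the map $h\colon Q(X)\to\MF$ is a homeomorphism. If $h(\psi)=t\gamma$ with $t>0$ and $\gamma\in\mc S$, then the complement in $\Sigma$ of finitely many horizontal segments is a Euclidean cylinder $(\R/c\Z)\times(0,t)$, for some $c>0$, on which $\psi=dw^2$ and whose horizontal circles represent $\gamma$.
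\end{thm}

The second theorem is also used in the last step of the proof in \cite{Shi}.

\begin{thm}[{Gardiner--Masur \cite[Theorem 3.1]{GM}}]\label{t:GM}
The map $Q(\Sigma)\to\MF\times\MF$ given by $q\mapsto(h(q),h(-q))$ is injective.
\end{thm}

\section{Proof of the main theorem}\label{s:proof}

In this section $X$ is a complex structure on $\Sigma$, and $\rho$ is a conformal metric of finite area on $X$.

\subsection{From curves to foliations}

\begin{lemma}\label{l:length-area}
Suppose that $\mc F\in\MF$ satisfies $i(\mc F,\gamma)\le\ell_\rho(\gamma)$ for all $\gamma\in\mc S$. Then
\[
i(\mc F,h(\psi))\le\int_X\rho\,\abs{\psi}^{1/2}\qquad\text{for all }\psi\in Q(X).
\]
\end{lemma}

\begin{proof}
First let $h(\psi)=t\gamma$ be a weighted curve, and use the coordinate $w=x+\ii y$ on the cylinder of Theorem \ref{t:HM}. Each horizontal circle has $\rho$-length at least $\ell_\rho(\gamma)$, so
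\[
i(\mc F,t\gamma)\le t\,\ell_\rho(\gamma)\le\int_0^t\!\!\int_0^c\rho(w)\,dx\,dy=\int_X\rho\,\abs{\psi}^{1/2}.
\]
Because $h$ is a homeomorphism, such differentials are dense in $Q(X)$, and $i(\mc F,h(\psi))$ is continuous in $\psi$. The integral is continuous in $\psi$ as well, by the Cauchy--Schwarz inequality and the bound
\begin{equation}\label{e:continuity}
\int_X\bigl(\abs{\psi}^{1/2}-\abs{\psi'}^{1/2}\bigr)^2\le\int_X\abs{\psi-\psi'}.
\end{equation}
Hence the inequality holds on all of $Q(X)$.
\end{proof}

\subsection{Comparison of areas}

\begin{prop}\label{p:defect}
Suppose that $q\in Q(\Sigma)$ and $\rho$ satisfy \eqref{e:hyp}. Let $\psi_+,\psi_-\in Q(X)$ be the differentials with $h(\psi_\pm)=h(\pm q)$. Then
\[
\int_X\bigl(\rho-\abs{\psi_\pm}^{1/2}\bigr)^2\le\Area(\rho)-\Area(q).
\]
\end{prop}

\begin{proof}
Replacing $q$ by $-q$ exchanges $\psi_+$ and $\psi_-$, so it suffices to treat $\psi_+$. Apply Lemma \ref{l:length-area} first with $(\mc F,\psi)=(h(q),-\psi_+)$ and then with $(\mc F,\psi)=(h(-q),\psi_+)$. Using \eqref{e:area} and $h(\psi_+)=h(q)$, we get
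\begin{align*}
\Area(\psi_+)&=i\bigl(h(q),h(-\psi_+)\bigr)\le\int_X\rho\,\abs{\psi_+}^{1/2},\\
\Area(q)&=i\bigl(h(-q),h(\psi_+)\bigr)\le\int_X\rho\,\abs{\psi_+}^{1/2}.
\end{align*}
Adding these inequalities gives
\[
\int_X\bigl(\rho-\abs{\psi_+}^{1/2}\bigr)^2=\Area(\rho)+\Area(\psi_+)-2\int_X\rho\,\abs{\psi_+}^{1/2}\le\Area(\rho)-\Area(q).\qedhere
\]
\end{proof}

\subsection{The case of equality}

\begin{lemma}\label{l:perp}
Let $\psi_+,\psi_-\in Q(X)$ be nonzero. If $\abs{\psi_+}=\abs{\psi_-}$ and $i(h(\psi_+),h(\psi_-))=\Area(\psi_+)$, then $\psi_-=-\psi_+$.
\end{lemma}

\begin{proof}
The meromorphic function $\psi_-/\psi_+$ has modulus one, so it is a constant $e^{2\ii\theta}$ with $0\le\theta<\pi$. By \eqref{e:angle} we have $\sin\theta=1$, and the constant is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conformal}]
Proposition \ref{p:defect} gives $\Area(\rho)\ge\Area(q)$. If the areas are equal, it gives $\abs{\psi_+}^{1/2}=\rho=\abs{\psi_-}^{1/2}$ almost everywhere. Then $\abs{\psi_+}=\abs{\psi_-}$ everywhere by continuity, and
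\[
i(h(\psi_+),h(\psi_-))=i(h(q),h(-q))=\Area(q)=\Area(\rho)=\Area(\psi_+).
\]
Lemma \ref{l:perp} shows that $\psi_-=-\psi_+$. Thus $h(\psi_+)=h(q)$ and $h(-\psi_+)=h(-q)$, and $\psi_+$ is isotopic to $q$ by Theorem \ref{t:GM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Represent $q_1$ and $q_2$ by quadratic differentials. Take $q=q_1$, let $X$ be the complex structure of $q_2$, and put $\rho=\abs{q_2}^{1/2}$. By \eqref{e:height} and the hypothesis,
\[
i(h(\pm q_1),\gamma)\le\ell_{q_1}(\gamma)\le\ell_{\rho}(\gamma)\qquad\text{for all }\gamma\in\mc S.
\]
Both areas are $1$, so Theorem \ref{t:conformal} gives $\abs{q_2}=\abs\psi$ for a differential $\psi$ isotopic to $q_1$. This means that $q_1=q_2$ in $\Flat$.
\end{proof}

\section{Topology of the distance}\label{s:topology}

We give $\Flat$ the quotient topology from the unit-area locus in $Q(\Sigma)$. By \cite[Theorem 4]{DLR}, it agrees with the topology of geodesic currents. The injective map of Theorem \ref{t:GM} is continuous, and its source and target are manifolds of the same dimension $12g-12+4m$. By invariance of domain, it is a homeomorphism onto its image; compare \cite[Theorem 2.12]{Wri}.

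\begin{proof}[Proof of Theorem \ref{t:topology}]
The hypothesis passes to subsequences, so it is enough to find one subsequence of $(q_n)$ that converges to $q$. Represent $q$ and $q_n$ by quadratic differentials, and let $X$ be the complex structure of $q$. Put $\lambda_n=e^{K(q,q_n)}$, so that $\lambda_n\to1$ and $\ell_{q_n}\le\lambda_n\ell_q$ on $\mc S$.

Define $\psi_{n,\pm}\in Q(X)$ by $h(\psi_{n,\pm})=h(\pm q_n)$. By \eqref{e:height}, Proposition \ref{p:defect} applies to the differential $q_n$ and the metric $\lambda_n\abs q^{1/2}$. It gives
\[
\int_X\bigl(\lambda_n\abs q^{1/2}-\abs{\psi_{n,\pm}}^{1/2}\bigr)^2\le\lambda_n^2-1\longrightarrow0.
\]
In particular, both sequences $(\psi_{n,\pm})$ are bounded in the finite-dimensional space $Q(X)$. Pass to a subsequence along which $\psi_{n,\pm}\to\psi_\pm$. By the last estimate and \eqref{e:continuity}, we have $\abs{\psi_+}=\abs q=\abs{\psi_-}$. Moreover,
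\[
i(h(\psi_+),h(\psi_-))=\lim_{n\to\infty}i(h(q_n),h(-q_n))=1=\Area(\psi_+).
\]
Hence $\psi_-=-\psi_+$ by Lemma \ref{l:perp}, and so
\[
\bigl(h(q_n),h(-q_n)\bigr)\longrightarrow\bigl(h(\psi_+),h(-\psi_+)\bigr).
\]
It follows that $q_n\to\psi_+$ in $Q(\Sigma)$. Since $\psi_+$ and $q$ define the same metric, $q_n\to q$ in $\Flat$.
\end{proof}

\end{document}
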